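# A short proof of the limit shape theorem for boxed plane partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohn, Larsen and Propp found the limiting density of lozenges in a uniformly random tiling of a large hexagon, and hence the shape of a typical boxed plane partition. We give a short, self-contained proof of their theorem, including its exponential error bound. Averaging a configuration with the most likely one proves concentration, and a cancellation of residues then gives a quadratic equation for the limit. The proof uses no variational problem, Stirling's formula, orthogonal polynomials or spectral theory.

## 1. The theorem

For real $a,b,c\ge 0$ put $n=a+b+c$. For a point $(x,y)$ put $\eta=y/\sqrt3$ and

$$
\ell_1=\tfrac{b+c}2+x-\eta,\quad \ell_2=\tfrac{a+b}2+x+\eta,\quad
\ell_3=\tfrac{a+b}2-x-\eta,\quad \ell_4=\tfrac{b+c}2-x+\eta .
$$

The *$a,b,c$ hexagon* is the set where all $\ell_j\ge0$ and $|\eta|\le (a+c)/4$. Its horizontal sides have length $b$. The functions $\ell_1,\ell_2,\ell_3,\ell_4$ vanish on its upper left, lower left, upper right and lower right sides, respectively.

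When $a,b,c$ are positive integers, we tile the hexagon uniformly at random by *lozenges*, the unit rhombi with angles $\pi/3$ and $2\pi/3$. These tilings correspond to plane partitions in an $a\times b\times c$ box. A lozenge is *vertical* if its long diagonal is vertical.

The *height function* $h$ of a tiling is defined on lattice vertices and equals $a+c$ at the leftmost one. Along a side of a lozenge, traversed from left to right, $h$ increases by $1$ if the side is horizontal and decreases by $1$ otherwise.

Fix $\alpha,\beta,\gamma>0$ and set

$$
\begin{aligned}
E&=3\alpha\beta\gamma(\alpha+\beta+\gamma)-3(\alpha+\gamma)^2x^2+2\sqrt3(\alpha+2\beta+\gamma)(\alpha-\gamma)xy-\big((\alpha+2\beta+\gamma)^2-4\alpha\gamma\big)y^2,\\
Q&=\tfrac{\sqrt3}2\big(\tfrac43y^2-4x^2+\beta^2+\alpha\beta+\beta\gamma-\alpha\gamma\big).
\end{aligned}
$$

The curve $E=0$ is the ellipse inscribed in the $\alpha,\beta,\gamma$ hexagon. Inside it let

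$$\mathcal P=\frac1\pi\cot^{-1}\frac{Q}{\sqrt E}\in(0,1).$$

The rest of the hexagon consists of six corner regions. Let $\mathcal P=1$ on the leftmost and rightmost ones and $\mathcal P=0$ on the other four. The values at the points of tangency play no role.

**Theorem 1** ([CLP, Theorems 1.1 and 1.2]). *Let $a,b,c\to\infty$ with $a:b:c\to\alpha:\beta:\gamma$. Divide all coordinates and heights by $\sigma=n/(\alpha+\beta+\gamma)$.*

*(i) Let $U$ be the interior of a smooth simple closed curve in the $\alpha,\beta,\gamma$ hexagon. The expected number of vertical lozenges with centre in $U$ is*

$$
(ab+bc+ca)\Big(\frac1A\iint_U\mathcal P\,dx\,dy+o(1)\Big),\qquad A=\tfrac{\sqrt3}2(\alpha\beta+\beta\gamma+\gamma\alpha).
$$

*(ii) The average height function converges uniformly to the function $\mathcal H$ that has the limiting boundary values and satisfies $\partial\mathcal H/\partial x=1-3\mathcal P$. For fixed $\varepsilon>0$, the probability that the height function differs from $\mathcal H$ by more than $\varepsilon$ anywhere is exponentially small in $\sigma^2$.*

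Part (i) is the main theorem of [CLP]. We prove both parts, as well as the uniform version of (i) for horizontal segments noted there; see (8).

## 2. Earlier proofs and what is new

The proof in [CLP] approximates a product formula by a logarithmic energy and shows that this energy has a unique maximizer. It then verifies a guess for the maximizer with Hilbert transforms. The variational method was extended to general domains in [CKP] and [KO]. Other proofs use asymptotics of Hahn polynomials [J, BKMM], double contour integrals [P], or Schur generating functions [BuG]. The two shortest routes I know are the following.

* **The operator method.** Gorin [G1], following Borodin and Olshanski [BO], writes the lozenges on a line as a determinantal process. He identifies its kernel as a spectral projection of the Hahn difference operator, and passes to the limit by strong resolvent convergence and Fourier analysis. This gives (i), and also local statistics, which we do not treat. It does not give the probability bound in (ii).

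* **Loop equations.** Borodin, Gorin and Guionnet [BGG] compute limiting densities from an identity of Nekrasov [N]; see also [G2, BoGG]. The identity concerns expectations, so it must be combined with a law of large numbers. They obtain that law from large deviations and the equilibrium measure, so the variational analysis is still needed. One could instead use the concentration estimate of [CEP]. That requires a monotone coupling theorem and Azuma's inequality, and gives a bound exponential only in $\sigma$.

We follow the second route and remove its hard part. **The new step is Lemma 4.** It proves concentration at speed $n^2$ from the fact that moving two numbers towards their mean increases their product. It replaces the approximation by an energy, the existence and uniqueness of a maximizer, and the large deviation estimate.

Two choices make this work. First, we centre at the most likely configuration of the finite system, so no limit has to be constructed in advance. Second, we track the non-vertical lozenges. Their weight is a product of four reciprocal factorials, which is strongly log-concave on every line, whereas the weight of the vertical lozenges can be constant. As a by-product, the exponent in the probability bound is explicit and does not depend on the proportions of the hexagon (Theorem 2).

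The other ingredients are known, and we prove them in full. Lemma 3 is in [J, G1] and, in complementary form, in [CLP]. Lemma 5 is Nekrasov's identity, used as in [BGG, §2]. Rounded averages come from discrete convex analysis [M]. Baslingker, Krishnapur and Madiman [BKM] used them to prove log-concavity of ensembles like ours and, for some ensembles, tail bounds for single particles. I have not seen them used to prove a limit shape theorem.

Beyond basic integration theory, we assume only the Arzelà–Ascoli theorem and the fact that the Poisson kernel is an approximate identity.

## 3. A reformulation

Put

$$p=\ell_1\ell_2,\qquad q=\ell_3\ell_4,\qquad r=p+q-bn .$$

Multiplying out gives

$$
p+q=2x^2-2\eta^2+\tfrac12(bn+ac),\qquad p-q=(n+b)x-(a-c)\eta. \tag{1}
$$

Where all $\ell_j>0$, define

$$
\rho=\frac1\pi\arccos\frac{r}{2\sqrt{pq}},
$$

with the fraction truncated to $[-1,1]$. The roots of $qw^2-rw+p$ are either complex conjugates of modulus $\sqrt{p/q}$, or real with the sign of $r$. In both cases,

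$$
\text{every root of } qw^2-rw+p \text{ is nonzero and has } |\arg w|=\pi\rho. \tag{2}
$$

Elsewhere put $\rho=0$. Let $M(x,y)=\int_{-\infty}^x\rho(t,y)\,dt$.

As a function of $(a,b,c,x,y)$, $\rho$ is bounded, homogeneous of degree $0$, and continuous wherever no $\ell_j$ vanishes. So $M$ is homogeneous of degree $1$ and, by bounded convergence, continuous in all five variables.

Now let $a,b,c$ be positive integers. Each of the $a+c+1$ horizontal lattice lines meets the hexagon in an interval $J$ made of unit edges. In a tiling, each of these edges is either a side of a lozenge or the short diagonal of a vertical lozenge. Let $S\subset J$ be the union of the edges of the first kind. Let $N(x,y)$ be the length of $S\cap(-\infty,x]$, where $y$ is the ordinate of the line.

**Theorem 2.** *For every $\varepsilon>0$ there is $n_0$ such that, for all positive integers $a,b,c$ with $n\ge n_0$,*

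$$
\mathbb P\Big(\sup_{x,y}|N(x,y)-M(x,y)|>\varepsilon n\Big)\le e^{-\varepsilon^3n^2/2}.
$$

*Here $x$ ranges over $\mathbb R$ and $y$ over the horizontal lattice lines meeting the hexagon.*

## 4. Three lemmas

Fix a horizontal lattice line and drop $y$ from the notation.

Each non-vertical lozenge has two horizontal sides. These lozenges therefore join up into $b$ disjoint paths from the top side to the bottom side, each step moving $\frac12$ to the left or right. Conversely, any such family of paths determines a tiling, with a vertical lozenge on each unused horizontal edge.

Thus $S$ consists of $b$ edges of $J$. Call any choice of $b$ edges of $J$ a *configuration*, and record it by the midpoints $u=(u_1<\dots<u_b)$. Write $N_u$ for its function $N$, and put $\Delta(u)=\prod_{i<j}(u_j-u_i)$.

**Lemma 3 (product formula).** *There is a constant $Z>0$ such that each configuration $u$ has probability*

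$$
\mathbb P(u)=\frac{\Delta(u)^2}{Z}\prod_{i=1}^b\prod_{j=1}^4\frac1{(\ell_j(u_i)-\frac12)!}.
$$

*Proof.* Let our line be $k$ steps below the top. In the coordinate $\xi=\ell_1-\frac12$, the paths start at $0,\dots,b-1$, and each step adds $0$ or $1$.

The number of families of disjoint paths that reach $\xi_1<\dots<\xi_b$ after $k$ steps is the Gessel–Viennot determinant [GV]

$$D_k(\xi)=\det\Big[\binom{k}{\xi_i-j}\Big]_{1\le i\le b,\ 0\le j\le b-1}.$$

This is clear for $k=0$. Pascal's rule gives $D_{k+1}(\xi)=\sum_{e\in\{0,1\}^b}D_k(\xi-e)$, and the terms in which two paths collide vanish. So it holds for all $k$ by induction.

For $0\le\xi\le k+b-1$ put $\xi'=k+b-1-\xi$, which equals $\ell_3-\frac12$. With the notation $s^{\underline j}=s(s-1)\cdots(s-j+1)$,

$$
\binom k{\xi-j}=\frac{k!}{\xi!\,\xi'!}\;\xi^{\underline j}\,(\xi')^{\underline{b-1-j}} .
$$

The last two factors form a polynomial in $\xi$ of degree $b-1$. By Vandermonde's formula, $D_k(\xi)$ is therefore a constant times $\Delta(u)/\prod_i\xi_i!\,\xi_i'!$.

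Rotating the hexagon by $\pi$ gives the corresponding count below the line, with $\ell_4,\ell_2$ in place of $\ell_1,\ell_3$. Multiply the two counts. ∎

**Lemma 4 (concentration).** *Let $u^*$ be a most likely configuration, and put $N^*=N_{u^*}$. For every integer $m\ge1$,*

$$
\mathbb P\big(\sup_x|N(x)-N^*(x)|\ge m\big)\le 2^n e^{-m(m-1)^2/n}.
$$

*Proof.* Given a configuration $u$, round each average $(u_i+u_i^*)/2$ down and up to the nearest edge midpoints $u_i^-\le u_i^+$. Consecutive averages differ by at least $1$, so $u^-$ and $u^+$ are configurations. They satisfy

$$u^-+u^+=u+u^*,\qquad u^+-u^-\in\{0,1\}^b.$$

For $i<j$, the integers $u_j^--u_i^-$ and $u_j^+-u_i^+$ differ by at most $1$, and they have the same sum as $u_j-u_i$ and $u_j^*-u_i^*$. So their product is at least as large. Hence

$$\Delta(u)\Delta(u^*)\le\Delta(u^-)\Delta(u^+).$$

Next, for integers $0\le s\le t\le n$ and $d=\lfloor (t-s)/2\rfloor$,

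$$
\frac{(s+d)!\,(t-d)!}{s!\,t!}=\prod_{j=1}^d\frac{s+j}{t-d+j}\le\Big(1-\frac dn\Big)^d\le e^{-d^2/n},
$$

because each denominator is at most $n$ and exceeds its numerator by at least $d$. Apply this to each of the $4b$ factorials in Lemma 3. With $d_i=\lfloor|u_i-u_i^*|/2\rfloor$, we get

$$
\mathbb P(u)\,\mathbb P(u^*)\le\mathbb P(u^-)\,\mathbb P(u^+)\exp\Big(-\frac4n\sum_i d_i^2\Big).
$$

Since $\mathbb P(u^-)\le\mathbb P(u^*)$ and $\mathbb P(u^+)\le1$, it follows that

$$
\mathbb P(u)\le\exp\Big(-\frac1n\sum_i(2d_i)^2\Big). \tag{3}
$$

Now suppose $\sup|N_u-N^*|\ge m$. The supremum is attained at a lattice vertex $v$. Say $N^*(v)=k$ and $N_u(v)\ge k+m$; the opposite sign is symmetric. Then $u_{k+m}<v<u^*_{k+1}$, so $u_i^*-u_i\ge m$ for $k<i\le k+m$.

For these $m$ indices $2d_i\ge m-1$, so (3) gives $\mathbb P(u)\le e^{-m(m-1)^2/n}$. There are at most $2^n$ configurations. ∎

For $z\in\mathbb C\setminus J$ put

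$$
G(z)=\int_S\frac{dt}{z-t},\qquad F(z)=e^{G(z)}=\prod_{i=1}^b\frac{z-u_i+\frac12}{z-u_i-\frac12}.
$$

We regard $p,q,r$ as polynomials in $z$ by substituting $z$ for $x$.

**Lemma 5 (Nekrasov's identity).** $\quad q(z)\,\mathbb E\,e^{G(z)}+p(z)\,\mathbb E\,e^{-G(z)}=r(z).$

*Proof.* The left side is the rational function $\mathbb E[qF+p/F]$. Its only possible poles are simple and lie at lattice vertices $v\in J$.

The function $F$ has a pole at $v$ exactly when $S$ contains the edge to the left of $v$ but not the edge to the right. For $1/F$ it is the other way round. There are no poles at the ends of $J$, because $q$ vanishes at the right end and $p$ at the left end.

Let $v$ be an interior vertex. Sliding an edge across $v$ pairs each configuration $u$ for which $F$ has a pole at $v$ with a configuration $u'$ for which $1/F$ does. This pairing is a bijection. The pair contributes

$$
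\mathbb P(u)\,q(v)\frac{\Delta(u')}{\Delta(u)}-\mathbb P(u')\,p(v)\frac{\Delta(u)}{\Delta(u')}
$$

to the residue at $v$. This is zero, since Lemma 3 gives

$$\frac{\mathbb P(u')}{\mathbb P(u)}=\frac{\Delta(u')^2}{\Delta(u)^2}\cdot\frac{q(v)}{p(v)}.$$

So $\mathbb E[qF+p/F]$ is a polynomial.

As $z\to\infty$ we have $G=b/z+O(z^{-2})$. By (1), every configuration satisfies

$$
\begin{aligned}
qe^G+pe^{-G}&=p+q-(p-q)G+\tfrac12(p+q)G^2+O(1/z)\\
&=p+q-(n+b)b+b^2+O(1/z)\;=\;r+O(1/z).
\end{aligned}
$$

Hence the polynomial is $r$. ∎

## 5. Proof of Theorem 2

We first show that

$$
\sup_x|N^*(x)-M(x)|=o(n),\quad\text{uniformly over all hexagons and lines.} \tag{4}
$$

It suffices to show that every sequence of hexagons and lines with $n\to\infty$ has a subsequence along which (4) holds.

The functions $N^*(nx)/n$ are nondecreasing and $1$-Lipschitz, take values in $[0,1]$, and vary only in $[-1,1]$. By Arzelà–Ascoli, we may pass to a subsequence along which

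$$
\frac{N^*(nx)}n\to\int_{-\infty}^xf(t)\,dt\quad\text{uniformly, where }0\le f\le1 . \tag{5}
$$

We may also assume that $(a,b,c,y)/n$ converges. Write $\bar p,\bar q,\bar r,\bar\rho,\bar M,\bar J$ for the objects defined by the limiting parameters. Then $f=0$ almost everywhere outside $\bar J$. By homogeneity and continuity, $M(nx)/n\to\bar M(x)$ uniformly. So we need only show that $f=\bar\rho$ almost everywhere on $\bar J$.

Fix $z$ with $\operatorname{Im}z>0$. By Lemma 4, the uniform convergence (5) also holds, in probability, with the random function $N$ in place of $N^*$. Integrating by parts,

$$
G(nz)=-\int_{\mathbb R}\frac{N(nt)/n}{(z-t)^2}\,dt\;\longrightarrow\; g(z):=\int_{\mathbb R}\frac{f(t)\,dt}{z-t}
$$

in probability. Since $|G(nz)|\le1/\operatorname{Im}z$, it follows that $\mathbb E\,e^{\pm G(nz)}\to e^{\pm g(z)}$. Apply Lemma 5 at $nz$ and divide by $n^2$. In the limit, $w=e^{g(z)}$ satisfies

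$$
\bar q(z)\,w^2-\bar r(z)\,w+\bar p(z)=0. \tag{6}
$$

Now take $z=x+i\delta$. The Poisson integral

$$
\theta_\delta(x)=-\operatorname{Im}g(x+i\delta)=\int_{\mathbb R}\frac{\delta\,f(t)\,dt}{(x-t)^2+\delta^2}
$$

lies in $[0,\pi]$, because $0\le f\le1$. So $\theta_\delta(x)=|\arg w|$.

Let $\delta\downarrow0$ with $x$ in the interior of $\bar J$. Since $\bar q(x)>0$, the roots of (6) tend to those of $\bar q(x)w^2-\bar r(x)w+\bar p(x)$. The function $|\arg w|$ is continuous on $\mathbb C\setminus\{0\}$, so (2) gives $\theta_\delta(x)\to\pi\bar\rho(x)$. On the other hand, $\theta_\delta\to\pi f$ in $L^1$. Thus $f=\bar\rho$ almost everywhere on $\bar J$, which proves (4).

Finally, let $n$ be so large that the supremum in (4) is at most $\varepsilon n/10$. Apply Lemma 4 with $m=\lfloor0.9\,\varepsilon n\rfloor$ to each of the at most $n$ lines. The probability in Theorem 2 is then at most $n2^ne^{-m(m-1)^2/n}$. Since $0.9^3>\frac12$, this is less than $e^{-\varepsilon^3n^2/2}$ for large $n$. ∎

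## 6. Proof of Theorem 1

It remains to translate Theorem 2 into the language of Section 1. By homogeneity we may assume $\alpha+\beta+\gamma=1$, so that $\sigma=n$. Bars now refer to the parameters $(\alpha,\beta,\gamma)$.

**The density is $\mathcal P=1-\bar\rho$.** From (1) we get $Q=-\sqrt3\,\bar r$ and

$$
\begin{aligned}
4\bar p\bar q-\bar r^2&=(\bar p+\bar q-\bar r)(\bar p+\bar q+\bar r)-(\bar p-\bar q)^2\\
&=\beta(4x^2-4\eta^2+\alpha\gamma)-\big((1+\beta)x-(\alpha-\gamma)\eta\big)^2=E/3 .
\end{aligned}
$$

Inside the ellipse, therefore,

$$\cot\pi(1-\bar\rho)=\frac{-\bar r}{\sqrt{4\bar p\bar q-\bar r^2}}=\frac Q{\sqrt E}.$$

In the part of the hexagon outside the ellipse, $\bar r^2>4\bar p\bar q\ge0$. So $\bar r$ has constant sign on each corner region, and $1-\bar\rho$ is $1$ or $0$ there according as $\bar r>0$ or $\bar r<0$.

At the leftmost and rightmost corners $\bar r=\alpha\gamma>0$. At the other four corners $\bar r$ is $-\alpha\beta$ or $-\beta\gamma$. Thus $\mathcal P=1-\bar\rho$ off the ellipse and, by continuity of $\bar\rho$, everywhere in the hexagon except on its slanted sides.

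**Rescaling.** We have $M(nx,ny)/n\to\bar M(x,y)$ uniformly on bounded sets. So for each $\varepsilon>0$ and all large $n$, Theorem 2 gives

$$
\mathbb P\Big(\sup\big|\tfrac1nN(nx,ny)-\bar M(x,y)\big|>2\varepsilon\Big)\le e^{-\varepsilon^3n^2/2}. \tag{7}
$$

The supremum is over all points of the rescaled hexagon on horizontal lattice lines. Since $0\le N/n\le1$, it also follows that $\frac1n\mathbb E N(nx,ny)-\bar M(x,y)\to0$ uniformly.

**Part (i).** Let $[x,x']\times\{y\}$ be a segment of a lattice line in the rescaled hexagon. The number of vertical lozenges centred on it is

$$n(x'-x)-N(nx',ny)+N(nx,ny)+O(1).$$

Its expectation is therefore

$$
n\int_x^{x'}\big(1-\bar\rho(t,y)\big)\,dt+o(n), \tag{8}
$$

uniformly over all such segments.

The rescaled lines are $\sqrt3/(2n)$ apart. Let $R\subset U$ be a closed rectangle with sides parallel to the axes. Summing (8) over the lines that meet $R$ gives the expected count

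$$\frac{2n^2}{\sqrt3}\Big(\iint_R\mathcal P+o(1)\Big).$$

Finitely many disjoint such rectangles cover all of $U$ except a set of area less than $\varepsilon$. The boundary of that set has area zero, so the set contains at most $\frac{2n^2}{\sqrt3}(\varepsilon+o(1))$ midpoints of horizontal edges. Letting $\varepsilon\to0$, the same formula holds with $U$ in place of $R$. Since $(ab+bc+ca)/A\sim2n^2/\sqrt3$, this is (i).

**Part (ii).** In the unscaled hexagon, $h+2x$ is unchanged along a slanted side of a lozenge and increases by $3$ along a horizontal side. It therefore equals $\frac{a+c}2-b$ on the whole left boundary, and it is unchanged across a vertical lozenge. Hence

$$h(x,y)=\tfrac{a+c}2-b-2x+3N(x,y).$$

Put $\mathcal H=\frac{\alpha+\gamma}2-\beta-2x+3\bar M$. Then $\partial\mathcal H/\partial x=3\bar\rho-2=1-3\mathcal P$. The uniform convergence of the average height and the exponential bound both follow from (7). The boundary heights are deterministic, so $\mathcal H$ has their limit as its boundary values. ∎
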